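\documentclass[12pt, twoside, leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[top=30truemm,bottom=30truemm,left=25truemm,right=25truemm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ol}[1]{\overline{#1}}

\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ev}{ev}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

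\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}

\numberwithin{equation}{section}

\title[Derived equivalent curves of genus one]
{On the Grothendieck classes of derived equivalent curves of genus one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shinder and Zhang showed that derived equivalent genus one curves of index five are L-equivalent, and left the case of larger index open.
We prove that, for every prime index, such curves become L-equivalent after taking the product with a suitable projective space.
The same holds for an elliptic K3 surface of prime multisection index and its coprime Jacobians.
These identities hold in the Grothendieck ring of varieties itself, without completion.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field of characteristic zero.
We write $K_0(\Var_k)$ for the Grothendieck ring of varieties over $k$, and $\bL$ for the class of the affine line.
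Two smooth projective varieties $X$ and $Y$ are called {\it L-equivalent} if $\bL^a([X]-[Y]) = 0$ for some $a \geq 0$.

We are concerned with the following question:
if $X$ and $Y$ have equivalent derived categories, how are $[X]$ and $[Y]$ related?
Kuznetsov and Shinder \cite{KS} conjectured that simply connected derived equivalent varieties are L-equivalent; see also Ito, Miura, Okawa, and Ueda \cite{IMOU}.
Among K3 surfaces, L-equivalence has been established for several special families, such as those of \cite{KS}, \cite{HL}, and \cite{IMOU}.
It can fail for abelian varieties (Efimov \cite{Ef}, and \cite{IMOU}) and for hyperk\"ahler varieties (Meinsma \cite{Me}).

The question is already interesting in dimension one, where it concerns curves of genus one without rational points.
Shinder and Zhang \cite{SZ} answered it for curves of index five, and deduced the corresponding result for elliptic K3 surfaces.
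Their proof uses the description of an elliptic quintic as a linear section of a Grassmannian, which is special to that degree.
The case of larger index was left open.

In this paper we answer the question for every prime index, up to a factor that is a projective space.
The results for curves and for surfaces are stated in \S \ref{ss:1-1} and \S \ref{ss:1-2}.

\subsection{Curves of genus one}\label{ss:1-1}

Let $C$ be a smooth projective geometrically connected curve of genus one over $k$.
Its index is the least positive degree of a line bundle on $C$.
For $d \in \Z$, we put $C_d = \Pic^d_{C/k}$.
By Antieau, Krashen, and Ward \cite{AKW}, the curves derived equivalent to $C$ are the curves $C_d$ with $d$ prime to the index.

Our main result is as follows.

\begin{thm}\label{thm:main}
For every prime number $n$, there are positive integers $m$ and $N$ with the following property.
Let $C$ be a curve of genus one and index $n$ over a field $k$ of characteristic zero, and let $d$ be prime to $n$.
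Then the following hold in $K_0(\Var_k)$:
\begin{itemize}
\item[(1)]
$\bL \cdot \big([C \times \bP^m] - [C_d \times \bP^m]\big) = 0$.
In particular, $C \times \bP^m$ and $C_d \times \bP^m$ are L-equivalent.
\item[(2)]
$N \cdot \bL(\bL+1)\big([C] - [C_d]\big) = 0$.
\end{itemize}
\end{thm}

The constants are effective.
For $n = 7$, the first prime not covered by \cite{SZ}, we may take $m = 13$ and $N = 7$ (see \S \ref{ss:examples}).

The factor $\bL$ is necessary in both statements whenever $C \not\simeq C_d$.
Indeed, non-isomorphic curves of genus one are not stably birational, so the theorem of Larsen and Lunts \cite{LL} applies.

We should say clearly what is not proved.
For $n \geq 7$, we do not know whether $\bP^m$ can be removed from (1), so we do not show that $C$ and $C_d$ themselves are L-equivalent.
The integer $N$ in (2) cannot be cancelled formally, since Grothendieck rings of varieties can have additive torsion \cite{Tor}.
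We also do not treat composite index.

\subsection{Elliptic surfaces}\label{ss:1-2}

Let $X \to B$ be a relatively minimal projective elliptic surface over $\C$, with generic fiber $C$.
The index of $C$ is called the multisection index of $X$.
We write $J^d(X) \to B$ for the relatively minimal model of $C_d$.
When $d$ is prime to the multisection index, $J^d(X)$ is derived equivalent to $X$ by Bridgeland \cite{Br}.

\begin{thm}\label{thm:surface}
Suppose that $X \to B$ has no multiple fibers and that its multisection index is a prime number $n$.
Let $m$ and $N$ be as in Theorem \ref{thm:main}.
Then, for every $d$ prime to $n$, the class $[X] - [J^d(X)] \in K_0(\Var_{\C})$ is annihilated by $\bL \cdot [\bP^m]$ and by $N \cdot \bL(\bL+1)$.
\end{thm}

This applies to every elliptic K3 surface of prime multisection index, and it gives the following.

\begin{cor}\label{cor:K3}
For every $s \geq 1$, there are pairwise non-isomorphic, derived equivalent complex K3 surfaces $X_1, \dots, X_s$ and an integer $m$ such that $X_1 \times \bP^m, \dots, X_s \times \bP^m$ are pairwise L-equivalent.
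\end{cor}

\subsection{Organization of this paper}

In \S \ref{sec:review}, we collect the known facts that we use.
In \S \ref{sec:reduction}, we express linear relations among the classes $[C_d]$ in a group ring, and reduce Theorem \ref{thm:main} to two propositions.
The first provides one explicit family of relations, and is proved in \S \ref{sec:pairs} by wall-crossing for stable pairs.
The second produces new relations from old ones by replacing $\bL$ with $\bL^r$, and is proved in \S \ref{sec:sym}.
In \S \ref{sec:surfaces}, we deduce Theorem \ref{thm:surface} and Corollary \ref{cor:K3}.

\section{Review of basic facts}\label{sec:review}

\subsection{Grothendieck rings}\label{ss:K0}

For a $k$-scheme $S$ of finite type, let $K_0(\Var_S)$ be the Grothendieck group of varieties over $S$.
Algebraic spaces of finite type have classes in this group, since they are stratified by schemes.
We will often use the following two facts, which follow from spreading out and noetherian induction.
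\begin{itemize}
\item
If an $S$-morphism $X \to Y$ is bijective on $K$-points for all fields $K \supset k$, then $[X] = [Y]$.
\item
An element of $K_0(\Var_S)$ is zero if its fiber in $K_0(\Var_{\kappa(x)})$ is zero for every point $x \in S$, closed or not.
\end{itemize}

For $a \geq 0$, we put
\[
\pi_a(t) = \frac{t^a - 1}{t - 1} \in \Z[t].
\]
Thus $\pi_a(\bL) = [\bP^{a-1}]$ for $a \geq 1$.

\subsection{The curves $C_i$}\label{ss:torsors}

From now on, $n$ is a prime number and $C$ is a curve of genus one over $k$ with a line bundle $\Lambda$ of degree $n$.
We allow $C$ to have a rational point.

Let $E = C_0$ be the Jacobian, and let $\xi \in H^1(k, E)$ be the class of $C$.
Then $C_i$ has class $i\xi$, and $n\xi = 0$.
In particular, we have isomorphisms of curves $C_{i+n} \simeq C_i \simeq C_{-i}$.
Theorem \ref{thm:main} is therefore trivial for $n \leq 3$, and we assume $n \geq 5$.

Suppose $n \nmid i$.
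Then $C_i$ and $C$ have points over the same extensions of $k$.
Pushing forward a divisor along the natural map $C \to C_i$, we see that $C_i$ also has a line bundle of degree $n$.
Moreover, $(C_i)_j \simeq C_{ij}$ for all $j$.

\begin{lem}\label{lem:basic}
The following hold:
\begin{itemize}
\item[(1)]
If $n \nmid i$, then $[E][C_i] = [E][C]$.
\item[(2)]
If $n \nmid i+j$, then every fiber of the sum map $C_i \times C_j \to C_{i+j}$ has class $[E]$.
\item[(3)]
Let $e = e_1 + \dots + e_l$ with all $e_j \geq 1$, and suppose $n \nmid ie$.
Then every fiber of the sum map $\prod_j \Sym^{e_j} C_i \to C_{ie}$ has class $[E]^{l-1} \prod_j \pi_{e_j}(\bL)$.
\end{itemize}
\end{lem}

\begin{proof}
In (2) and (3), the curve $C$ has a rational point over the residue field of any point of the target.
So we are reduced to the case $C = E$, where the statements are standard.
For the same reason, all fibers of both projections of $C \times C_i$ are isomorphic to $E$.
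This gives (1).
\end{proof}

\subsection{Stable bundles}\label{ss:bundles}

The type of a coherent sheaf on $C$ is the pair (rank, degree).
Let $r \geq 1$ and $d \geq 1$ be coprime.
By Atiyah \cite{At} and Tu \cite{Tu}, the determinant identifies the moduli space of stable bundles of type $(r, d)$ with $C_d$.
We need two consequences.

\begin{itemize}
\item[(a)]
Suppose $n \nmid d$.
For a bundle $W$ of type $(r,d)$, the integers $\chi(W) = d$ and $\chi(W \otimes \Lambda) = d + rn$ are coprime, so there is a universal bundle on $C_d \times C$.
It defines an equivalence $D^b(C_d) \simeq D^b(C)$, compatible with field extensions (see \cite{Br}, \cite{AKW}).
Under this equivalence, torsion sheaves $T$ of length $e$ correspond to semistable bundles $Q$ of type $(er, ed)$.
The class of $\det Q$ in $C_{ed}$ is the sum of the support of $T$, counted with multiplicities.
\item[(b)]
Suppose $d = n$.
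Then there is a stable bundle $W_r$ on $C$, defined over $k$, of rank $r$ and determinant $\Lambda$.
Indeed, the obstruction is a Brauer class of $k$.
It is killed by $n = \chi(W_r)$, and it is killed by $r$ since the determinant $\Lambda$ is defined over $k$.
\end{itemize}

\section{Relations in a group ring}\label{sec:reduction}

In \S \ref{ss:two}, we state two propositions whose proofs are postponed.
In \S \ref{ss:proof}, we deduce Theorem \ref{thm:main} from them.
The cases $n = 5, 7$ are worked out in \S \ref{ss:examples}.

\subsection{Reduction to two propositions}\label{ss:two}

Put $G = (\Z/n\Z)^{\times}/\{\pm 1\}$, and let $\sigma_u \in G$ be the class of an integer $u$ prime to $n$.
Let $I \subset \Z[G]$ be the augmentation ideal.

\begin{defn}
We define an additive map
\[
\ev: \Z[G][t] \to K_0(\Var_k), \qquad t^i \sigma_u \mapsto \bL^i [C_u].
\]
Let $\fa \subset \Z[G][t]$ be the ideal of those $\alpha$ such that $\ev(\sigma \alpha) = 0$ for all $\sigma \in G$.
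We also put
\[
\Theta(t) = \sum_{j = 1}^{n-1} t^j \sigma_j \in \Z[G][t].
\]
\end{defn}

The images of $\Theta$ under the characters of $G$ are the Fekete polynomials of the even Dirichlet characters modulo $n$.

\begin{prop}\label{prop:relation}
For every $\beta \in I$, the quotient
\[
\alpha_{\beta}(t) = \frac{\beta \, \Theta(t)}{(t-1)^2}
\]
lies in $I[t]$ and belongs to $\fa$.
\end{prop}

\begin{prop}\label{prop:adams}
Let $\alpha(t) \in I[t] \cap \fa$, and let $r \geq 1$ be prime to $n$.
Then $r \, \pi_r(t) \, \alpha(t^r) \in \fa$.
\end{prop}

\subsection{Proof of Theorem \ref{thm:main}}\label{ss:proof}

Let $\chi$ be a non-trivial character of $G$, and put $\Theta_{\chi}(t) = \sum_{j=1}^{n-1} \chi(j) t^j$.
Since $\chi$ is even and non-trivial, $\Theta_{\chi}$ is divisible by $(t-1)^2$.
For $r \geq 1$ prime to $n$, we consider the polynomial
\[
f_r(t) = \pi_r(t) \, \frac{\Theta_{\chi}(t^r)}{(t^r - 1)^2}.
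\]

\begin{lem}\label{lem:gcd}
The ideal of $\C[t, t^{-1}]$ generated by the polynomials $f_r$ contains $t + 1$.
\end{lem}

\begin{proof}
We use the classical fact that the generalized Bernoulli number $B_{i, \psi}$ is nonzero when $\psi$ is a primitive character with $\psi(-1) = (-1)^i$ (see \cite[Chapter 4]{Wa}).
It gives
\[
f_1(1) = \frac{1}{2} \sum_{j=1}^{n-1} \chi(j) j^2 = \frac{n}{2} B_{2, \chi} \neq 0.
\]
Consequently, $f_2(t) = (t+1) f_1(t^2)$ has a simple zero at $-1$.

It remains to exclude a common zero $\lambda \neq 0, \pm 1$.
Such a $\lambda$ satisfies $\Theta_{\chi}(\lambda^r) = 0$ for all $r$ prime to $n$.
Hence it is a root of unity, of order $h \geq 3$ say.

\underline{Case 1.}
Suppose $n \mid h$.
Then $\Theta_{\chi}$ vanishes at a root of unity of order $n^i$ with $i \geq 1$.
For $i = 1$, the value is a Gauss sum, which is nonzero.
For $i \geq 2$, this root of unity has degree $n^{i-1}(n-1) > \deg \Theta_{\chi}$ over $\Q(\mu_{n-1})$, and this field contains the coefficients of $\Theta_{\chi}$.
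In both cases we have a contradiction.

\underline{Case 2.}
Suppose $n \nmid h$.
Then $\Theta_{\chi}$ vanishes at all $h$-th roots of unity.
Choose a divisor $c$ of $h$ that is $4$ or an odd prime, and an odd primitive character $\psi$ modulo $c$.
Let $\zeta$ be a primitive $c$-th root of unity, and let $g = \sum_a \ol{\psi}(a) \zeta^a \neq 0$ be the Gauss sum.
For $|x| < 1$, we have
\[
\sum_{a \in (\Z/c\Z)^{\times}} \ol{\psi}(a) \frac{\Theta_{\chi}(\zeta^a x)}{1 - \zeta^{an} x^n}
= g \sum_{j \geq 1} \chi\psi(j) x^j
= g \, \frac{\sum_{j=1}^{cn} \chi\psi(j) x^j}{1 - x^{cn}}.
\]
As $x \to 1$, the left hand side tends to $0$ and the right hand side tends to $-g B_{1, \chi\psi}$.
Since $\chi\psi$ is odd and primitive, this is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $A$ be the quotient of $I[t]$ by the $\Z[G][t]$-submodule generated by the elements
\[
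r \, \pi_r(t) \, \alpha_{\beta}(t^r) \qquad (\beta \in I, \ r \geq 1, \ n \nmid r).
\]
This module depends only on $n$.
By Propositions \ref{prop:relation} and \ref{prop:adams}, the restriction of $\ev$ to $I[t]$ factors through $A$.
As $[C] - [C_d] = \ev(1 - \sigma_d)$, it is enough to find $m$ and $N$ such that $t \pi_{m+1}(t)$ and $N t (t+1)$ annihilate $A$.

The term of lowest degree of $\alpha_{\beta}$ is $\beta t$, and the term of highest degree is $\beta t^{n-3}$.
The latter shows that $A$ is finitely generated over $\Z$.
The former shows that $tA = t^2 A$, so $t$ acts bijectively on $tA$.
Thus $\C \otimes tA$ is a direct sum, over the non-trivial characters $\chi$, of $\C[t, t^{-1}]$-modules annihilated by the corresponding polynomials $f_r$.
By Lemma \ref{lem:gcd}, it follows that
\[
A' = t(t+1)A
\]
is finite.
We take its exponent as $N$.

Since $t$ acts bijectively on $A'$, there is $s \geq 1$ such that $t^{2s}$ acts trivially on $A'$.
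Then $\pi_N(t^{2s})$ acts on $A'$ as $N$, that is, as zero.
Therefore,
\[
t \, \pi_{2sN}(t) = t (t+1) \, \pi_s(t^2) \, \pi_N(t^{2s})
\]
annihilates $A$, and we may take $m = 2sN - 1$.
\end{proof}

\subsection{Examples}\label{ss:examples}

\begin{eg}
Let $n = 5$.
Then $\alpha_{\beta} = t(t+1)\beta$, so we may take $m = N = 1$.
In this case, \cite{SZ} shows that a power of $\bL$ alone annihilates $[C] - [C_2]$.
\end{eg}

\begin{eg}
Let $n = 7$.
We identify $I$ with $\Z[\omega]$, where $\sigma_2$ acts as a primitive cube root of unity $\omega$.
Then $\Theta(t)/(t-1)^2$ acts as $t(t+1)g(t)$, where $g(t) = t^2 - \omega^2 t + 1$.
So $A'$ is a module over $\Z[\omega][t]/(g)$, and in this ring $t + t^{-1} = \omega^2$.
The relations for $r = 2$ and $r = 3$ show that $A'$ is annihilated by
\[
2(2\omega - 1) \quad \text{and} \quad 3(\omega^2 - 1)(1 - 4\omega^2).
\]
Their norms are $28$ and $567$, so $A'$ is annihilated by $7$ and by $2\omega - 1$.
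Hence it is a module over $\F_7[t]/(t-1)^2$, on which $\pi_7(t^2)$ acts as zero.
We may thus take $N = 7$ and $m = 13$.
\end{eg}

\section{Stable pairs}\label{sec:pairs}

In this section, we prove Proposition \ref{prop:relation}.
We connect two copies of $\bP^{n-1}$ by a chain of moduli spaces of pairs, and add up the changes in their classes.

These moduli spaces and their variation were studied by Thaddeus \cite{Th} in rank two, and by Bradlow, Daskalopoulos, and Wentworth \cite{BDW} in general.
The resulting birational maps for elliptic curves appear in Polishchuk \cite{Po}, and motivic wall-crossing formulas for pairs are given by Mozgovoy and Reineke \cite{MR}.
We need a formula without denominators that keeps track of the torsors $C_i$, so we give the argument in full.

\subsection{Crossing a wall}\label{ss:wall}

A {\it pair} $(F, s)$ consists of a vector bundle $F$ on $C$, possibly after an extension of $k$, and a nonzero section $s$ of $F$.
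Its type is the type of $F$.
We regard nonzero torsion sheaves as having slope $+\infty$.

\begin{defn}
Let $\tau > 0$ be a real number.
A pair $(F, s)$ is {\it $\tau$-stable} if the following hold over the algebraic closure:
\begin{itemize}
\item
Every nonzero subsheaf of $F$, including $F$ itself, has slope $< \tau$.
\item
Every nonzero quotient of $F/\cO s$ has slope $> \tau$.
\end{itemize}
We write $M_{\tau}(r, d)$ for the moduli stack of $\tau$-stable pairs of type $(r, d)$.
\end{defn}

Stability is an open condition, and it bounds the slopes of the subsheaves of $F$.
An endomorphism of $F$ killing $s$ is zero, since its image is both a subsheaf of $F$ and a quotient of $F/\cO s$.
So stable pairs have no non-trivial automorphisms, and $M_{\tau}(r, d)$ is an algebraic space of finite type.
We view it as a space over $C_d$ by the determinant.

Applying the definition to $F$ and $F/\cO s$, we see that $M_{\tau}(r, d)$ is empty unless
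\begin{equation}\label{eq:range}
d > 0 \quad \text{and} \quad \frac{d}{r} < \tau < \frac{d}{r-1},
\end{equation}
or $(r, d) = (1, 0)$.
Here the last inequality is void for $r = 1$.
The space $M_{\tau}(1, 0)$ is the single point $(\cO, 1)$.

For fixed $(r, d)$, the space $M_{\tau}(r, d)$ can change only at rational values of $\tau$ with denominator at most $r$.
We write $\tau^-$ and $\tau^+$ for parameters slightly below and slightly above $\tau$.
In the next lemma, the zero sheaf counts as semistable of slope $\tau$.

\begin{lem}\label{lem:ext}
Let $\tau > d/r$, and let $(F, s)$ be a pair of type $(r, d)$.
\begin{itemize}
\item[(1)]
It is $\tau^-$-stable if and only if there is an exact sequence
\[
0 \to F' \to F \to Q \to 0
\]
such that $s$ is a section of $F'$, the pair $(F', s)$ is $\tau$-stable, $Q$ is semistable of slope $\tau$, and the sequence does not split over any nonzero subsheaf of $Q$ of slope $\tau$.
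\item[(2)]
It is $\tau^+$-stable if and only if there is an exact sequence
\[
0 \to Q \to F \to F' \to 0
\]
such that $F'$ with the image $s'$ of $s$ is a $\tau$-stable pair, $Q$ is semistable of slope $\tau$, and the class of $F/\cO s$ in $\Ext^1(F'/\cO s', Q)$ remains nonzero after pushing out to any nonzero quotient of $Q$ of slope $\tau$.
\end{itemize}
In each case the subsheaf of $F$ is unique, so it is defined over the same field as the pair.
\end{lem}

\begin{proof}
Put $\theta = \deg - \tau \rk$, which is additive in exact sequences.

(1)
The pair is $\tau^-$-stable if and only if $\theta < 0$ on the nonzero subsheaves of $F$ and $\theta \geq 0$ on the quotients of $F/\cO s$.
Suppose that this holds.
The identity
\[
\theta(F/(F_1 \cap F_2)) + \theta(F/(F_1 + F_2)) = \theta(F/F_1) + \theta(F/F_2)
\]
shows that the subsheaves $F_1 \supset \cO s$ with $\theta(F/F_1) = 0$ are closed under intersection.
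The smallest one is the only one for which $(F_1, s)$ is $\tau$-stable, and we take it as $F'$.
Then $Q$ is semistable since its quotients have $\theta \geq 0$.
The non-splitting condition holds since $F$ has no subsheaf of slope $\tau$.

Conversely, suppose that such a sequence is given.
By additivity, $\theta \geq 0$ on the quotients of $F/\cO s$ and $\theta \leq 0$ on the subsheaves of $F$.
A subsheaf with $\theta = 0$ meets $F'$ trivially, so it splits the sequence over its image in $Q$.
Hence it is zero.

(2)
The pair is $\tau^+$-stable if and only if $\theta \leq 0$ on the subsheaves of $F$ and $\theta > 0$ on the nonzero quotients of $F/\cO s$.
Suppose that this holds.
The subsheaves with $\theta = 0$ are closed under sums, and the only possible choice of $Q$ is the largest one.
It does not contain $s$, because $\theta(F/Q) = \theta(F) < 0$.
Then $(F', s')$ is $\tau$-stable.
The non-splitting condition holds since $F/\cO s$ has no quotient of slope $\tau$.

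Conversely, suppose that such a sequence is given.
The weak inequalities again follow from additivity.
If a quotient $Q'$ of $F/\cO s$ has $\theta(Q') = 0$, then the cokernel of $Q \to Q'$ is zero by the stability of $(F', s')$.
So $Q'$ is a quotient of $Q$ for which the pushout splits, and hence $Q' = 0$.
\end{proof}

\subsection{The wall-crossing formula}\label{ss:formula}

We consider the graded ring
\[
\cR = \bigoplus_{d \geq 0} K_0(\Var_{C_d}),
\]
whose multiplication is induced by the sum maps $C_i \times C_j \to C_{i+j}$.
Its unit is the class of the origin of $C_0$, which is also $[M_{\tau}(1, 0)]$.
For $d \geq 1$, let $p_d \in \cR$ be the class of the identity map of $C_d$.
By Lemma \ref{lem:basic}(2), we have
\begin{equation}\label{eq:product}
p_i \, p_j = [E] \, p_{i+j} \qquad (i, j \geq 1, \ i + j < n).
\end{equation}

We let $\Z[t, z]$ act on $\cR$ and on $K_0(\Var_k)$ by $t \mapsto \bL$ and $z \mapsto [E]$.
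A polynomial in $\Z[t, z]$ will be called {\it universal} if it does not depend on $(k, C, \Lambda)$.
For $a \geq 0$ and $e \geq 1$, we define
\[
q_{a, e}(t, z) = \sum_{\substack{e_1 + \dots + e_a = e \\ e_i \geq 0}}
t^{\sum_i (i-1) e_i} \, z^{\# \{i \mid e_i > 0\} - 1} \prod_{e_i > 0} \pi_{e_i}(t).
\]
Keeping only the terms with a single nonzero $e_i$, we find
\begin{equation}\label{eq:linear}
q_{a, e}(t, 0) = \pi_a(t^e) \, \pi_e(t) = \pi_{ae}(t).
\end{equation}

The next lemma is a form of the decomposition of the Quot scheme due to Bifet \cite{Bi}.

\begin{lem}\label{lem:quot}
Suppose $n \nmid ie$, and let $\cV$ be a vector bundle of rank $a$ on $C_i$.
Let $\Quot_e(\cV)$ be the scheme of torsion quotients of $\cV$ of length $e$, mapped to $C_{ie}$ by the sum of the support.
Then $[\Quot_e(\cV)] = q_{a, e} \, p_{ie}$.
\end{lem}

\begin{proof}
The case $a = 0$ is trivial.
Otherwise, choose a line subbundle $\cV_1 \subset \cV$.
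Fix subsheaves $K_1 \subset \cV_1$ and $K' \subset \cV/\cV_1$ of colengths $e_a$ and $e - e_a$.
The subsheaves of $\cV$ with intersection $K_1$ and image $K'$ form a torsor under $\Hom(K', \cV_1/K_1)$, since $\Ext^1(K', \cV_1/K_1) = 0$.
This vector space has dimension $(a-1) e_a$.
By induction on $a$, we obtain
\[
[\Quot_e(\cV)] = \sum_{e_1 + \dots + e_a = e} \bL^{\sum_j (j-1) e_j} \prod_j [\Sym^{e_j} C_i]
\]
over $C_{ie}$.
Now we apply Lemma \ref{lem:basic}(3).
\end{proof}

\begin{prop}\label{prop:wall}
Let $r \geq 2$ and $0 < d \leq n$.
Let $\tau = d_0/r_0$ be a fraction in lowest terms with $d/r < \tau \leq d/(r-1)$.
If $d = n$, assume that $\tau < d/(r-1)$.
Put
\[
a = r d_0 - r_0 d > 0, \qquad b = d_0 - a \geq 0.
\]
Then, in $\cR$, we have
\begin{align*}
[M_{\tau^-}(r, d)] & = [M_{\tau}(r, d)] + \sum_{e} [M_{\tau}(r - e r_0, d - e d_0)] \, q_{a, e} \, p_{e d_0},\\
[M_{\tau^+}(r, d)] & = [M_{\tau}(r, d)] + \sum_{e} [M_{\tau}(r - e r_0, d - e d_0)] \, q_{b, e} \, p_{e d_0},
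\end{align*}
where $e$ runs over the integers with $0 < e r_0 < r$.
\end{prop}

\begin{proof}
We stratify $M_{\tau^{\pm}}(r, d)$ so that the sequence of Lemma \ref{lem:ext} exists in families on each stratum, with $Q$ of constant type $(e r_0, e d_0)$.
The locus $e = 0$ is $M_{\tau}(r, d)$.
For $e \geq 1$, the strata map to $M_{\tau}(r - e r_0, d - e d_0)$.
We compute the fiber over a point $(F', s')$, working over its residue field.

First we note that $0 < e d_0 < n$.
Indeed, $\deg F' \geq 0$, and equality forces $F' = \cO$ and $\tau = d/(r-1)$.
So \S \ref{ss:bundles}(a) applies to the type $(r_0, d_0)$.
Let $\Psi: D^b(C) \to D^b(C_{d_0})$ be the resulting equivalence.
The bundles $Q$ correspond to the torsion sheaves $T = \Psi(Q)$ of length $e$.
Subsheaves and quotients of $Q$ of slope $\tau$ correspond to subsheaves and quotients of $T$.

Let $W$ be a stable bundle of type $(r_0, d_0)$ over the algebraic closure.
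The stability of $(F', s')$ gives $\Hom(W, F') = 0$ and $\Hom(F'/\cO s', W) = 0$.
By the Riemann--Roch theorem, we obtain
\[
\dim \Ext^1(W, F') = a, \qquad \dim \Ext^1(F'/\cO s', W) = b.
\]
The objects $\Psi(W)$ are the skyscraper sheaves of the points.
Therefore, $\Psi(F') = \cV$ and $\Psi(F'/\cO s') = \cW[1]$, where $\cV$ and $\cW$ are vector bundles of ranks $a$ and $b$.

For $\tau^-$, the fiber classifies bundles $Q$ together with an element of
\[
\Ext^1(Q, F') = \Ext^1(T, \cV) = \Hom(\cV^{\vee}, T^*),
\]
where $T^* = \mathcal{E}xt^1(T, \cO)$.
The non-splitting condition says that $\cV^{\vee} \to T^*$ is surjective.

For $\tau^+$, an extension of $F'$ by $Q$ with a lift of $s'$ is the same as an extension of $F'/\cO s'$ by $Q$.
So the fiber classifies bundles $Q$ together with an element of
\[
\Ext^1(F'/\cO s', Q) = \Hom(\cW, T).
\]
The non-splitting condition says that $\cW \to T$ is surjective.

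Thus the universal extensions define morphisms from $\Quot_e(\cV^{\vee})$ and $\Quot_e(\cW)$ to the two fibers, which are bijective on points over every field.
They are compatible with determinants, since $\det F = \det F' \otimes \det Q$.
The proposition now follows from Lemma \ref{lem:quot} and \S \ref{ss:K0}.
\end{proof}

\begin{cor}\label{cor:small}
Suppose that $d < n$ and that \eqref{eq:range} holds.
Then $[M_{\tau}(r, d)] = f \, p_d$ for a universal polynomial $f \in \Z[t, z]$ with $f(t, 0) = \pi_d(t)$.
\end{cor}

\begin{proof}
We use induction on $r$.
For $r = 1$, we have $M_{\tau}(1, d) = \Sym^d C$, and Lemma \ref{lem:basic}(3) applies.

Let $r \geq 2$.
We first apply Proposition \ref{prop:wall} at $\tau = d/(r-1)$.
By \eqref{eq:range}, the only nonempty space on the right hand side is $M_{\tau}(1, 0)$.
For this term we have $e d_0 = d$ and $a = d_0$.
Hence $[M_{\tau^-}(r, d)] = q_{a, e} \, p_d$, which has the required form by \eqref{eq:linear}.

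Now let $\tau$ decrease within the range \eqref{eq:range}.
At each of the finitely many walls, the spaces in the sums over $e$ are either empty for numerical reasons or covered by the induction hypothesis.
By \eqref{eq:product}, each sum is therefore $p_d$ times a universal polynomial divisible by $z$.
So the required form is preserved in passing from $\tau^+$ to $\tau$, and from $\tau$ to $\tau^-$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:relation}}

We fix $r$ with $2 \leq r \leq n-1$.
For $n/r < \tau < n/(r-1)$, let $X_{\tau}$ be the fiber of $M_{\tau}(r, n)$ over the point $\Lambda \in C_n(k)$.

\underline{Step 1.}
We identify the two ends of the chain, using the bundles of \S \ref{ss:bundles}(b).
For $\tau$ slightly above $n/r$, a pair is $\tau$-stable if and only if its bundle is stable.
So $X_{\tau}$ has the class of $\bP(H^0(W_r)) = \bP^{n-1}$.
For $\tau$ slightly below $n/(r-1)$, Lemma \ref{lem:ext}(1) and \eqref{eq:range} show that the $\tau$-stable pairs are the non-split extensions of a stable bundle of type $(r-1, n)$ by $\cO$.
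So $X_{\tau}$ has the class of $\bP(\Ext^1(W_{r-1}, \cO)) = \bP^{n-1}$.
Consequently,
\begin{equation}\label{eq:loop}
\sum_{n/r < \tau < n/(r-1)} \big([X_{\tau^-}] - [X_{\tau^+}]\big) = 0.
\end{equation}

\underline{Step 2.}
We evaluate \eqref{eq:loop} by Proposition \ref{prop:wall}.
The terms are indexed by the types $(\rho, \delta) = (e r_0, e d_0)$.
Put
\[
a_{\delta} = ea = r\delta - \rho n, \qquad b_{\delta} = eb = \delta - a_{\delta}.
\]
The relevant types are the integer points with $a_{\delta} > 0$, $b_{\delta} > 0$, and $\delta < n$.
Indeed, these inequalities imply $0 < \rho < r$.
They say precisely that $\tau = \delta/\rho$ lies in the open interval, and that \eqref{eq:range} holds for the type $(r - \rho, n - \delta)$.

In particular, $a_{\delta}$ is the least positive residue of $r\delta$ modulo $n$.
So the terms are indexed by the set $\Delta$ of those $\delta \in \{1, \dots, n-1\}$ for which this residue is smaller than $\delta$.
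Since $r \not\equiv 0, 1 \pmod n$, exactly one of $\delta$ and $n - \delta$ belongs to $\Delta$.

The fiber of $p_{n - \delta} \, p_{\delta}$ over $\Lambda$ is $[C_{\delta}]$.
By Corollary \ref{cor:small}, \eqref{eq:linear}, and Lemma \ref{lem:basic}(1), equation \eqref{eq:loop} becomes
\begin{equation}\label{eq:with_h}
\ev(\alpha) + h(\bL, [E]) \, [E] [C] = 0,
\qquad
\alpha = \sum_{\delta \in \Delta} \pi_{n - \delta} \, (\pi_{a_{\delta}} - \pi_{b_{\delta}}) \, \sigma_{\delta},
\end{equation}
where $h \in \Z[t, z]$ is universal.

\underline{Step 3.}
We compute $\alpha$.
Since $a_{\delta} + b_{\delta} = \delta$, we have
\[
(t-1)^2 \, \pi_{n - \delta} \, (\pi_{a_{\delta}} - \pi_{b_{\delta}})
= (t^{b_{\delta}} + t^{n - b_{\delta}}) - (t^{a_{\delta}} + t^{n - a_{\delta}}).
\]
Here $b_{\delta}$ and $n - b_{\delta}$ are the least positive residues of $\mp (r-1)\delta$.
Likewise, $a_{\delta}$ and $n - a_{\delta}$ are those of $\pm r\delta$.
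As $\Delta$ is a set of representatives of $G$, we obtain
\[
(t-1)^2 \alpha = (\sigma_{r-1}^{-1} - \sigma_r^{-1}) \, \Theta(t).
\]
In other words, $\alpha = \alpha_{\beta}$ for $\beta = \sigma_{r-1}^{-1} - \sigma_r^{-1}$.
Taking augmentations, we see that $\alpha \in I[t]$.

\underline{Step 4.}
We show that $h = 0$.
Since $h$ is universal, we may take $k = \C$ and $C = E$.
Then all the curves $C_u$ are isomorphic, so $\ev(\alpha) = 0$.
Taking Hodge--Deligne polynomials in \eqref{eq:with_h}, we obtain $h(xy, (1-x)(1-y)) = 0$.
The polynomials $xy$ and $(1-x)(1-y)$ are algebraically independent, so $h = 0$.

Thus $\ev(\alpha) = 0$ for every $C$.
Applying this to $C_u$ instead of $C$ gives $\ev(\sigma_u \alpha) = 0$, so $\alpha \in \fa$.
Finally, the elements $\sigma_{r-1}^{-1} - \sigma_r^{-1}$ with $2 \leq r \leq n-1$ generate $I$ as an abelian group.
This completes the proof of Proposition \ref{prop:relation}.
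\qed

\section{Symmetric powers}\label{sec:sym}

In this section, we prove Proposition \ref{prop:adams}.

Kapranov's zeta function $Z_X(s) = \sum_{e \geq 0} [\Sym^e X] s^e$ of a quasi-projective variety $X$ (see \cite{Ka}) extends to a group homomorphism
\[
K_0(\Var_k) \to 1 + s K_0(\Var_k)[[s]], \qquad x \mapsto Z_x(s).
\]
By a lemma of Totaro \cite[Lemma 4.4]{Go}, it satisfies $Z_{\bL x}(s) = Z_x(\bL s)$.
We define $\psi_r(x)$ as the coefficient of $s^r$ in $s Z_x'(s)/Z_x(s)$.
Then $\psi_r$ is additive, and
\begin{equation}\label{eq:psi}
\psi_r(\bL^i x) = \bL^{ri} \psi_r(x).
\end{equation}
We do not need any multiplicative property of $\psi_r$ beyond this.

\begin{lem}\label{lem:psi}
Let $r \geq 1$ be prime to $n$.
Then there is $c_r \in K_0(\Var_k)$ such that
\[
\psi_r([C_u]) = r \, \pi_r(\bL) \, [C_{ru}] + c_r
\]
for all $u$ prime to $n$.
\end{lem}

\begin{proof}
Expanding the logarithm of $Z_{C_u}(s)$, we have
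\[
\psi_r([C_u]) = r [\Sym^r C_u] + \sum_{(e_1, \dots, e_l)} \nu_{e_1, \dots, e_l} \prod_{j=1}^l [\Sym^{e_j} C_u].
\]
The sum runs over the partitions of $r$ into $l \geq 2$ parts, and the integers $\nu_{e_1, \dots, e_l}$ depend only on the partition.
By Lemma \ref{lem:basic}(3), we have $[\Sym^r C_u] = \pi_r(\bL) [C_{ru}]$ and
\[
\prod_{j=1}^l [\Sym^{e_j} C_u] = [E]^{l-1} [C_{ru}] \prod_{j=1}^l \pi_{e_j}(\bL).
\]
For $l \geq 2$, this is independent of $u$ by Lemma \ref{lem:basic}(1).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:adams}]
Let $\sigma \in G$.
We apply $\psi_r$ to the equation $\ev(\sigma \alpha) = 0$, using \eqref{eq:psi} and Lemma \ref{lem:psi}.
The terms involving $c_r$ cancel, because every coefficient of $\sigma \alpha$ lies in $I$.
What remains is
\[
\ev\big(\sigma_r \sigma \cdot r \, \pi_r(t) \, \alpha(t^r)\big) = 0.
\]
Since $\sigma_r \sigma$ runs over $G$, the proposition follows.
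\end{proof}

The proof of Theorem \ref{thm:main} is now complete.

\section{Application to elliptic surfaces}\label{sec:surfaces}

The passage from curves to surfaces follows the method of \cite{SZ}.

\begin{proof}[Proof of Theorem \ref{thm:surface}]
Since there are no multiple fibers, $X \to B$ has a section \'etale locally at every closed point.
Over such a neighborhood, the generic fibers of $X$ and $J^d(X)$ are isomorphic, and hence so are their relatively minimal models.
Thus $X$ and $J^d(X)$ have isomorphic fibers over every closed point of $B$.

Now consider $[X] - [J^d(X)]$ in $K_0(\Var_B)$, and multiply it by $\bL \cdot [\bP^m]$ or by $N \cdot \bL(\bL+1)$.
The product vanishes at the closed points by the previous paragraph.
It vanishes at the generic point by Theorem \ref{thm:main}, applied over the function field of $B$.
So it is zero by \S \ref{ss:K0}, and its image in $K_0(\Var_{\C})$ is zero as well.
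\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:K3}]
Let $S \to \bP^1$ be a very general elliptic K3 surface with a section.
It has Picard number two, and its $j$-function is not preserved by any non-trivial automorphism of $\bP^1$.
We use the following facts from \cite[Chapter 11]{Hu}.
The Tate--Shafarevich group of $S$ is isomorphic to $(\Q/\Z)^{20}$.
An element $\xi$ of order $n$ corresponds to an elliptic K3 surface $X_{\xi}$ of Picard number two and multisection index $n$, without multiple fibers.
Moreover, $J^d(X_{\xi}) = X_{d\xi}$.

We take $\xi$ of prime order $n \geq 4s + 1$, and consider the surfaces $X_{d\xi}$ with $1 \leq d \leq (n-1)/2$.
They are derived equivalent, and Theorem \ref{thm:surface} applies to them.

Suppose that an isomorphism $X_{d\xi} \simeq X_{d'\xi}$ preserves the fibrations.
It preserves the $j$-function, so it induces the identity on $\bP^1$.
As the generic fiber of $S$ has automorphism group $\{\pm 1\}$, we get $d\xi = \pm d'\xi$, and hence $d = d'$.
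On the other hand, a K3 surface of Picard number two has at most two genus one fibrations, since its N\'eron--Severi lattice has at most two isotropic lines.
Therefore, these surfaces fall into at least $(n-1)/4 \geq s$ isomorphism classes.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Tor}
\emph{Additive torsion in the Grothendieck ring of varieties}, preprint, arXiv:2612.41640.

\bibitem{AKW}
B.~Antieau, D.~Krashen, and M.~Ward,
\emph{Derived categories of torsors for abelian schemes}, Adv. Math. 306 (2017).

\bibitem{At}
M.~F.~Atiyah,
\emph{Vector bundles over an elliptic curve}, Proc. London Math. Soc. (3) 7 (1957).

\bibitem{Bi}
E.~Bifet,
\emph{Sur les points fixes du sch\'ema $\mathrm{Quot}_{\cO_X^r/X/k}$ sous l'action du tore $\mathbf{G}^r_{m,k}$}, C. R. Acad. Sci. Paris S\'er. I Math. 309 (1989).

\bibitem{BDW}
S.~Bradlow, G.~Daskalopoulos, and R.~Wentworth,
\emph{Birational equivalences of vortex moduli}, Topology 35 (1996).

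\bibitem{Br}
T.~Bridgeland,
\emph{Fourier--Mukai transforms for elliptic surfaces}, J. Reine Angew. Math. 498 (1998).

\bibitem{Ef}
A.~I.~Efimov,
\emph{Some remarks on L-equivalence of algebraic varieties}, Selecta Math. 24 (2018).

\bibitem{Go}
L.~G\"ottsche,
\emph{On the motive of the Hilbert scheme of points on a surface}, Math. Res. Lett. 8 (2001).

\bibitem{HL}
B.~Hassett and K.-W.~Lai,
\emph{Cremona transformations and derived equivalences of K3 surfaces}, Compos. Math. 154 (2018).

\bibitem{Hu}
D.~Huybrechts,
\emph{Lectures on K3 surfaces}, Cambridge University Press, 2016.

\bibitem{IMOU}
A.~Ito, M.~Miura, S.~Okawa, and K.~Ueda,
\emph{Derived equivalence and Grothendieck ring of varieties: the case of K3 surfaces of degree 12 and abelian varieties}, Selecta Math. 26 (2020).

\bibitem{Ka}
M.~Kapranov,
\emph{The elliptic curve in the S-duality theory and Eisenstein series for Kac--Moody groups}, preprint, arXiv:math/0001005.

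\bibitem{KS}
A.~Kuznetsov and E.~Shinder,
\emph{Grothendieck ring of varieties, D- and L-equivalence, and families of quadrics}, Selecta Math. 24 (2018).

\bibitem{LL}
M.~Larsen and V.~A.~Lunts,
\emph{Motivic measures and stable birational geometry}, Mosc. Math. J. 3 (2003).

\bibitem{Me}
R.~Meinsma,
\emph{Counterexamples to the Kuznetsov--Shinder L-equivalence conjecture}, preprint, 2025.

\bibitem{MR}
S.~Mozgovoy and M.~Reineke,
\emph{Moduli spaces of stable pairs and non-abelian zeta functions of curves via wall-crossing}, J. \'Ec. polytech. Math. 1 (2014).

\bibitem{Po}
A.~Polishchuk,
\emph{Poisson structures and birational morphisms associated with bundles on elliptic curves}, Internat. Math. Res. Notices (1998).

\bibitem{SZ}
E.~Shinder and Z.~Zhang,
\emph{L-equivalence for degree five elliptic curves, elliptic fibrations and K3 surfaces}, Bull. Lond. Math. Soc. 52 (2020).

\bibitem{Th}
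M.~Thaddeus,
\emph{Stable pairs, linear systems and the Verlinde formula}, Invent. Math. 117 (1994).

\bibitem{Tu}
L.~W.~Tu,
\emph{Semistable bundles over an elliptic curve}, Adv. Math. 98 (1993).

\bibitem{Wa}
L.~C.~Washington,
\emph{Introduction to cyclotomic fields}, second edition, Springer, 1997.

\end{thebibliography}

\end{document}
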